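\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ent}{Ent}

\title{Majority dynamics on random graphs of bounded average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\geq 3$, we prove that majority dynamics on the random $d$-regular graph has a sharp consensus threshold, equal to the threshold of the infinite $d$-regular tree. More generally, on random regular graphs and on $G(n,d/n)$, for all but countably many initial densities, all but $\varepsilon n$ vertices stabilise permanently in bounded time with high probability. The final density of each opinion is then the one predicted by the limiting tree.
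\end{abstract}

\section{Introduction}

In majority dynamics, every vertex $v$ of a locally finite graph starts with an opinion $\xi_0(v)\in\{-1,1\}$, and all vertices repeatedly and simultaneously follow the majority of their neighbours:
$$
\xi_{t+1}(v)=\sign\sum_{u\in N^*(v)}\xi_t(u).
$$
Here $N^*(v)$ is the neighbourhood of $v$, to which $v$ is added when its degree is even. Thus a vertex keeps its opinion in case of a tie. We take the initial opinions to be independent and equal to $1$ with probability $p$. A vertex $v$ is {\it $t_0$-stationary} if $\xi_{t+2}(v)=\xi_t(v)$ for all $t\geq t_0$. By a theorem of Goles and Olivos~\cite{GO}, all vertices of a finite graph $G$ are $t_0$-stationary for some $t_0$. For $i\in\{0,1\}$, let $\Theta_i(G)$ be the proportion of vertices that hold opinion $1$ at all large times $t\equiv i\pmod 2$.

We are interested in this final state when $G=G_n$ is either the binomial random graph $G(n,d/n)$ with fixed $d>0$, or the uniformly random $d$-regular graph $G_{n,d}$ with fixed $d\geq3$. Locally, $G_n$ looks like a tree $\TT$ with a root $o$: the Poisson Galton--Watson tree in the first case and the $d$-regular tree in the second. Benjamini, Chan, O'Donnell, Tamuz and Tan~\cite{BCOTT} proved that almost surely every vertex of $\TT$ becomes stationary. So we may define non-decreasing functions
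$$
\theta_i(p):=\PP\Bigl(\lim_{t\to\infty}\xi_{2t+i}(o)=1\text{ in }\TT\Bigr),\qquad i\in\{0,1\}.
$$
They deduced that, at a large constant time $t$, whp\footnote{That is, with probability $1-o(1)$ as $n\to\infty$. For $G_{n,d}$, we assume that $dn$ is even.} all but $\varepsilon n$ vertices of $G_n$ satisfy $\xi_{t+2}(v)=\xi_t(v)$. As they pointed out, this calm may be only temporary. The few vertices that still move could later start a cascade through the whole graph, which the local limit would not detect. They suggested that majority dynamics is local when the degrees are bounded, and conjectured that $\Theta_0(G(n,d/n))\to1/2$ in probability for $p=1/2$~\cite[Conjecture 1.5, first part]{BCOTT}.

The same difficulty arises for consensus. On the $d$-regular tree, let
$$
p_c(d):=\inf\{p:\theta_0(p)=1\}.
$$
This threshold was studied by Kanoria and Montanari~\cite{KM} (with random tie-breaking when $d$ is even), who also estimated it by simulations on random regular graphs. It is easy to show that opinion $1$ takes over almost all of $G_{n,d}$ when $p>p_c(d)$. To our knowledge, the converse, and even the convergence of the threshold of $G_{n,d}$ as $n\to\infty$, have remained open. For large $d$, unanimity is known under a sufficiently strong bias~\cite{GZ,MNT}, and for $d=4$ it is known to fail when $1/3<p<2/3$~\cite{BCOTT}. Much more has been proved for growing degrees, see~\cite{CKLT,FKM} and the recent work of Goel and Sah~\cite{GS}.\\

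In this paper, we show that late cascades can occur only at the discontinuities of $\theta_0$ and $\theta_1$. We write $\theta_i(p-)$ and $\theta_i(p+)$ for the one-sided limits.

\begin{theorem}\label{th:1}
Let $G_n$ be $G(n,d/n)$ or $G_{n,d}$, and let $p\in(0,1)$, $i\in\{0,1\}$, $\varepsilon>0$. There exists $t_0$ such that whp
\begin{itemize}
\item at least $(\theta_i(p-)-\varepsilon)n$ vertices hold opinion $1$ at all times $t\geq t_0$ with $t\equiv i\pmod2$,
\item at least $(1-\theta_i(p+)-\varepsilon)n$ vertices hold opinion $-1$ at all these times.
\end{itemize}
In particular, let $p$ lie outside the countable set of discontinuities of $\theta_0$ and $\theta_1$. Then $\Theta_i(G_n)\to\theta_i(p)$ in probability and, for every $\varepsilon>0$, there exists $t_0$ such that whp all but $\varepsilon n$ vertices are $t_0$-stationary.
\end{theorem}

This settles the threshold problem for every degree.

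\begin{theorem}\label{th:2}
Let $d\geq3$ and $p\in(0,1)$, and run majority dynamics on $G_{n,d}$.
\begin{enumerate}
\item If $p>p_c(d)$, then whp all but $o(n)$ vertices eventually hold opinion $1$. For $d\geq5$, whp all vertices do.
\item If $p<p_c(d)$, then there exists $c>0$ such that whp, at every time, at least $cn$ vertices hold opinion $-1$. For $d\geq5$, the constant $c$ can be chosen independently of $p$.
\end{enumerate}
\end{theorem}

Thus, for $d\geq5$, the function $\theta_0$ does jump at $p_c(d)$. We cannot exclude a jump at $1/2$, so we do not settle the conjecture of~\cite{BCOTT} about $p=1/2$. We reduce it to a statement about the tree, which is equivalent to the conjecture with a vanishing bias allowed.

\begin{corollary}\label{cor}
In either model, $\theta_0$ is continuous at $1/2$ if and only if $\Theta_0(G_n)\to1/2$ in probability for every sequence of initial densities $p_n\to1/2$.
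\end{corollary}

\paragraph{Proof strategy.}
Our starting point is an idea that Benjamini, Zakharov and Zhukovskii~\cite{BZZ} used to estimate the stabilisation time on perfect binary trees. They describe the stability of a vertex through its own subtree. It is {\it weakly stable} if it keeps its opinion as long as its parent supports it, and {\it strongly stable} if it does so whatever happens outside the subtree. Disjoint subtrees give independent events, and weakly stable vertices combine into strongly stable ones.

We push this further by recording the whole {\it response} of a subtree, that is, the sequence of opinions of its root as a function of the sequence of opinions of the parent. This is a pathwise version of the dynamic cavity method of~\cite{KM}. Responses are partially ordered and satisfy a monotone recursion, although the dynamics is not monotone in time. The two strongly stable responses are the greatest and the least elements of this order. Any labelling of a finite graph that satisfies the recursion as an inequality bounds the dynamics from below at all times. We call such a labelling a {\it certificate}, and our task is to find one in $G_n$.

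The main observation is that strongly stable vertices of both signs can be assembled into a {\it switch}: a subtree whose response moves from the least element to the greatest one when finitely many initial opinions are raised. Hence a small increase of $p$ raises the probability of {\it every} non-trivial increasing property of the response by at least the same positive amount. It therefore compensates for an arbitrary error of small probability. This resembles the enhancement argument of Aizenman and Grimmett~\cite{AG}. Switches also show that, for almost every $p$, the response takes only countably many values. Here we use that changing one initial opinion has a finite lasting effect for almost every $p$, as Damron and Sen~\cite{DS} found for the asynchronous dynamics on the cubic tree. Together, these facts let us discard all but finitely many responses.

For the resulting finite recursion, local convergence gives a certificate with few defects, which we repair by a subcritical exploration. Similar explorations were used for Warning Propagation by Cooley, Lee and Ravelomanana~\cite{CLR}. They assume stability of the fixed point, whereas we derive subcriticality from monotonicity. We run the exploration in a planted model and return to $G_n$ by a first moment bound, in the manner of Achlioptas and Coja-Oghlan~\cite{AC}.\\

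Section~\ref{sc:pre} collects the standard facts that we need. In Section~\ref{sc:resp}, we study responses of rooted trees. Theorem~\ref{th:1} is proved in Section~\ref{sc:main}, and Theorem~\ref{th:2} and Corollary~\ref{cor} in Section~\ref{sc:thr}. Section~\ref{sc:dis} lists some remaining questions.

\section{Preliminaries}\label{sc:pre}

Let $\pi$ be the Poisson distribution with mean $d$ for $G(n,d/n)$, and the point mass at $d$ for $G_{n,d}$. Put $\pi^*(k)=(k+1)\pi(k+1)/d$, and let $m$ be the mean of $\pi^*$. In the Galton--Watson tree $\TT$, the root has offspring distribution $\pi$ and all other vertices have offspring distribution $\pi^*$. Let $\TT^*$ be the tree in which the root also has offspring distribution $\pi^*$. In a rooted tree, $T_v$ is the subtree formed by $v$ and its descendants.

We regard an edge as a pair of {\it half-edges} $e,\bar e$, and denote the set of half-edges at $v$ by $E_v$. The {\it configuration model} with a given degree sequence is a uniformly random perfect matching of the half-edges. We use the following known facts.

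\begin{itemize}
\item[F1] Give the vertices of $G_n$ and $\TT$ i.i.d.\ marks from a finite set. For every fixed $r$, the proportion of vertices of $G_n$ with a given marked $r$-neighbourhood converges in probability to the corresponding probability for the root of $\TT$. The average degree converges in probability to $d$. See~\cite{vdH}.
\item[F2] The marked tree $\TT$ is unimodular: $\EE\sum_u g(o,u)=\EE\sum_u g(u,o)$ for every non-negative isomorphism-invariant function $g$ of the marked tree and two vertices. Consequently, an invariant property that holds almost surely at the root holds almost surely at every vertex~\cite{AL}.
\item[F3] Almost surely, every vertex of $\TT$ is $t$-stationary for some $t$~\cite[Theorem 4]{BCOTT}.
\item[F4] Given its degrees, $G_n$ is distributed as the configuration model conditioned on being simple. The probability of being simple is bounded away from zero when the sum of the degrees and the sum of their squares both have order $n$~\cite{Janson}. Whp the degrees of $G_n$ satisfy this condition.
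\end{itemize}

A subset $U$ of a partially ordered set is an {\it up-set} if $a\in U$ and $b\geq a$ imply $b\in U$. For countably supported distributions, we write $\lambda\succeq\lambda'$ if $\lambda(U)\geq\lambda'(U)$ for all up-sets $U$. In this case, a bounded increasing function of several independent variables has at least as large an expectation under $\lambda$ as under $\lambda'$. This follows by replacing the variables one at a time.

The next claim is a standard expansion argument, included for completeness.

\begin{claim}\label{cl:small}
For every $d\geq3$, there exists $c_0>0$ such that whp $G_{n,d}$ has the following property for all initial opinions. If exactly $a\leq c_0n$ vertices hold opinion $-1$ at a time $t_0$, then at most $3a$ vertices hold it at some time $t\geq t_0$. If moreover $d\geq5$, then eventually all vertices hold opinion $1$.
\end{claim}

\begin{proof}
Let $c_0$ be small and $1\leq b\leq3c_0n$. If a set of $b$ vertices spans at least $j=\lceil5b/4\rceil$ edges, then some $j$ of its half-edges are matched to $j$ other half-edges of the set. In the configuration model, the expected number of such sets is at most
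$$
\binom nb2^{db}\left(\frac{2b}{n}\right)^{5b/4}\leq\left(e\,2^{d+2}(b/n)^{1/4}\right)^b.
$$
The sum of these bounds is $o(1)$. By F4, whp every non-empty set of $b\leq3c_0n$ vertices spans fewer than $5b/4$ edges.

We may assume $a\geq1$. List the vertices in the order in which they first hold $-1$ from time $t_0$ on. Each vertex after the first $a$ has at least two earlier neighbours. If the list had $3a$ entries, they would span at least $4a>15a/4$ edges, which is impossible. If $d\geq5$, then each vertex that holds $-1$ infinitely often has at least three neighbours that do so too. Such a set of $b$ vertices spans at least $3b/2$ edges, so it is empty.
\end{proof}

\section{Responses of rooted trees}\label{sc:resp}

We define responses and certificates in Section~\ref{sc:def} and construct switches in Section~\ref{sc:stab}. In Section~\ref{sc:count}, we show that typically only countably many responses occur.

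\subsection{Responses and certificates}\label{sc:def}

A {\it trajectory} is a sequence $\sigma=(\sigma_t)_{t\geq0}$ of opinions. We order trajectories coordinatewise. We write $\xi(v)$ for the trajectory of a vertex $v$, and $\underline x$ for the constant trajectory with value $x$.

A {\it response} is an order-preserving map $R$ from trajectories to trajectories such that $R(\sigma)_t$ depends only on $\sigma_0,\ldots,\sigma_{t-1}$. In particular, $R(\sigma)_t\leq R(\sigma')_t$ whenever $\sigma\leq\sigma'$ up to time $t-1$. The set $\cR$ of responses is ordered pointwise and is closed under pointwise maxima. Its greatest element $\top$ sends every trajectory to $\underline1$, and its least element $\bot$ sends every trajectory to $\underline{-1}$.

Consider a rooted tree with initial opinions and a vertex $v$. Attach to the root of $T_v$ one more neighbour, which follows a prescribed trajectory $\sigma$, and run majority dynamics on $T_v$. We call $\sigma$ the {\it input} and denote the resulting trajectory of $v$ by $R_v(\sigma)$. Then $R_v$ is a response, determined by $T_v$ and its initial opinions.

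For $x\in\{-1,1\}$ and $R_1,\ldots,R_k\in\cR$, let $\Phi(x;R_1,\ldots,R_k)$ be the response that sends $\sigma$ to the trajectory $y$ given by
\begin{equation}\label{eq:Phi}
y_0=x,\qquad y_{t+1}=\sign\Bigl(\sigma_t+\sum_{j=1}^kR_j(y)_t+\mathbf 1_{\{k\text{ odd}\}}\,y_t\Bigr).
\end{equation}
Similarly, let $\Psi(x;R_1,\ldots,R_k)$ be the trajectory $y$ given by
$$
y_0=x,\qquad y_{t+1}=\sign\Bigl(\sum_{j=1}^kR_j(y)_t+\mathbf 1_{\{k\text{ even}\}}\,y_t\Bigr).
$$
By induction on $t$, both $\Phi$ and $\Psi$ are well defined and increasing in all arguments. If $v$ has children $w_1,\ldots,w_k$, then $R_v=\Phi(\xi_0(v);R_{w_1},\ldots,R_{w_k})$. If $v$ is the root and there is no input, then $\xi(v)=\Psi(\xi_0(v);R_{w_1},\ldots,R_{w_k})$. We denote by $\mu_q$ the distribution of the response of the root of $\TT^*$ when the initial density is $q$.

A {\it certificate} on a graph with initial opinions is a map $O$ from half-edges to $\cR$ such that
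$$
O(e)\leq\Phi\bigl(\xi_0(v);(O(\bar f))_{f\in E_v\setminus\{e\}}\bigr)\qquad\text{for all $v$ and all }e\in E_v.
$$

\begin{claim}\label{cl:cert}
If $O$ is a certificate, then $\xi(v)\geq\Psi\bigl(\xi_0(v);(O(\bar f))_{f\in E_v}\bigr)$ for every vertex $v$.
\end{claim}

\begin{proof}
For adjacent $v,u$, let $R_{vu}$ be the value of $O$ on the half of the edge $vu$ that lies at $v$. We show by induction on $t$ that
\begin{equation}\label{eq:cert}
R_{vu}(\xi(u))_t\leq\xi_t(v)\qquad\text{for all adjacent }v,u.
\end{equation}
For $t=0$, this follows from the definition. Suppose that it holds up to time $t$, and let $y$ be the image of $\xi(u)$ under $\Phi(\xi_0(v);(R_{wv})_{w\neq u})$, where $w$ ranges over neighbours of $v$. We have $y_0=\xi_0(v)$. If $y\leq\xi(v)$ up to a time $t'\leq t$, then
$$
R_{wv}(y)_{t'}\leq R_{wv}(\xi(v))_{t'}\leq\xi_{t'}(w)
$$
for each $w$, and~\eqref{eq:Phi} gives $y_{t'+1}\leq\xi_{t'+1}(v)$. Therefore $R_{vu}(\xi(u))_{t+1}\leq y_{t+1}\leq\xi_{t+1}(v)$, proving~\eqref{eq:cert}. The same comparison, applied to $y=\Psi(\xi_0(v);(R_{wv})_w)$, proves the claim.
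\end{proof}

\subsection{Weak and strong stability}\label{sc:stab}

We adapt the notions of~\cite{BZZ} so that they cover both parities of time. A response $R$ is {\it weakly stable with opinion $x$} if $R(\underline x)=\underline x$. It is {\it strongly stable with opinion $x$} if $R(\sigma)=\underline x$ for every $\sigma$. So the strongly stable responses are $\top$ and $\bot$. A possibly empty list of responses is {\it balanced} if each entry is $\top$ or $\bot$, and the numbers of entries of the two kinds differ by at most one.

\begin{claim}\label{cl:weakstrong}
Let $R=\Phi(x;R_1,\ldots,R_k)$.
\begin{enumerate}
\item If $R_1,\ldots,R_k$ is balanced, then $R$ is weakly stable with opinion $x$.
\item If $k\geq2$ and all $R_j$ are weakly stable with opinion $x$, then $R$ is strongly stable with opinion $x$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that $y_0=\ldots=y_t=x$ in~\eqref{eq:Phi}. In the first case, with $\sigma=\underline x$, the sum equals $x$ for even $k$ and $2x\pm1$ for odd $k$. In the second case, $R_j(y)_t=x$ for all $j$, so at least two terms equal $x$ and only $\sigma_t$ can differ from $x$. In both cases $y_{t+1}=x$.
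\end{proof}

A rooted tree with initial opinions is a {\it switch} if its root has at least two children and, for each of these children, the responses of its own children form a balanced list. The {\it top} of a switch consists of the root and its children. Being a switch does not depend on the opinions in the top. By Claim~\ref{cl:weakstrong},
\begin{equation}\label{eq:switch}
\text{a switch has response $\top$ if its top is all $1$, and response $\bot$ if its top is all $-1$.}
\end{equation}
We say that $q\in(0,1)$ {\it admits switches} if $\TT^*$ with initial density $q$ is a switch with positive probability.

\begin{claim}\label{cl:switch}
In the Poisson case, every $q\in(0,1)$ admits switches. In the regular case, the conditions $\theta_0(q)>0$ and $\theta_1(q)>0$ are equivalent, and every $q$ with $0<\theta_0(q)<1$ admits switches.
\end{claim}

\begin{proof}
In the Poisson case, take a root with exactly two children, both of them leaves. (Such a root is a passive vertex in the terminology of~\cite{BZZ}.)

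Consider the regular case. If $\theta_i(q)=0$, then almost surely all vertices of $N^*(o)$ hold $-1$ at all large times of parity $i$, and so $\theta_{1-i}(q)=0$. This proves the equivalence.

Now let $\theta_0(q)>0$, and let $R$ be the response of the root of $\TT^*$. Replacing a neighbour of $o$ in $\TT$ by the input $\underline1$ can only raise $\xi(o)$. So, for each $i$, the event that $R(\underline1)_t=1$ for all large $t$ of parity $i$ has probability at least $\theta_i(q)>0$. Both events are increasing in the initial opinions. By the Harris inequality, there exists $t_0$ such that, with positive probability, $R(\underline1)_t=1$ for all $t\geq t_0$. By the same inequality, we may also require all initial opinions down to depth $t_0$ to equal $1$. Then $R(\underline1)=\underline1$. Since $d-1\geq2$, Claim~\ref{cl:weakstrong} gives $\mu_q(\top)>0$.

Symmetrically, $\theta_0(q)<1$ gives $\mu_q(\bot)>0$. The responses of the grandchildren of the root are independent with distribution $\mu_q$, so $q$ admits switches.
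\end{proof}

\subsection{Countably many responses}\label{sc:count}

\begin{lemma}\label{lm:count}
For Lebesgue almost every $q$ that admits switches, $\mu_q$ is supported on a countable set.
\end{lemma}

\begin{proof}
We first show that changing an initial opinion in $\TT$ has a finite lasting effect. Call $u$ {\it pivotal for $(w,t)$} if reversing $\xi_0(u)$ changes $\xi_t(w)$. Given the tree, $\xi_t(o)$ is an increasing function of finitely many initial opinions. By the Margulis--Russo formula, the derivative of $\PP_q(\xi_t(o)=1\mid\TT)$ in $q$ is the conditional expectation of the number of vertices pivotal for $(o,t)$. Let $Z_t$ be the number of $w$ such that $o$ is pivotal for $(w,t)$. Integrating and using F2, we get
$$
\int_0^1\EE_qZ_t\,dq=1.
$$
Let $Z$ be the number of $w$ such that $o$ is pivotal for $(w,t)$ for infinitely many $t$. Reversing $\xi_0(o)$ preserves null sets, so F3 applies both before and after the reversal. Hence each $w$ counted by $Z$ is counted by $Z_t+Z_{t+1}$ for all large $t$. By Fatou's lemma, $\int_0^1\EE_qZ\,dq\leq2$. So, for almost every $q$, we have $Z<\infty$ almost surely. Fix such a $q$ that admits switches.

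By F2, the same finiteness holds with any vertex in place of $o$. Given the tree, there are countably many finite sets of vertices, and reversing the opinions on any one of them preserves null sets. Changing opinions one at a time, we see that the following holds almost surely. After any change of finitely many initial opinions, every vertex still becomes stationary, and all but finitely many vertices have the same opinions as before at all sufficiently large times.

Condition on $o$ having a child, and let $u$ be its first child. The tree $T'=\TT\setminus T_u$ is independent of $T_u$, and its distribution has the same null sets as that of $\TT^*$. With positive probability, $T_u$ is a switch. In that case, by~\eqref{eq:switch}, we can supply $T'$ with either constant input by changing finitely many opinions in $T_u$. By independence, the following therefore holds almost surely for $T'$, and hence for $\TT^*$. In the processes $\xi^+$ and $\xi^-$ with inputs $\underline1$ and $\underline{-1}$, every vertex becomes stationary, and the two processes eventually agree at all but finitely many vertices.

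So there exist $\ell\geq1$ and $t_0$ such that every vertex $w$ at depth $\ell$ (there may be none) satisfies
$$
\xi^+_t(w)=\xi^-_t(w)=\xi^+_{t+2}(w)\qquad\text{for all }t\geq t_0.
$$
The process with an arbitrary input $\sigma$ lies between $\xi^-$ and $\xi^+$. Hence the vertices at depth $\ell$ are $t_0$-stationary in it too. Their opinions up to time $t_0+1$, and thus their whole trajectories, can be computed from $\sigma$ and the tree with its initial opinions down to depth $\ell+t_0+1$. The same data then determine the trajectory of the root. So the response of the root is a function of $\ell$, $t_0$ and a finite tree with initial opinions. There are countably many such triples.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{sc:main}

The two bounds in Theorem~\ref{th:1} are equivalent by the symmetry between the opinions, and together they imply its last assertion. So it suffices to prove the following for all $0<q<p<1$, $i\in\{0,1\}$ and $\varepsilon>0$: there exists $t_0$ such that whp
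\begin{equation}\label{eq:goal}
\text{at least $(\theta_i(q)-\varepsilon)n$ vertices hold opinion $1$ at all times $t\geq t_0$ of parity $i$.}
\end{equation}
We may assume that $\theta_i(q)>0$. If $G_n$ is regular and $\theta_0(p)=1$, then by F1 the proportion of opinions $-1$ at a large even time is whp as small as we wish, and~\eqref{eq:goal} follows from Claim~\ref{cl:small}. In all remaining cases, every density in $(q,p)$ admits switches by Claim~\ref{cl:switch}. Increasing $q$ only strengthens~\eqref{eq:goal}. So, by Lemma~\ref{lm:count}, we assume from now on that
$$
\text{$q$ admits switches and $\mu_q$ is countably supported.}
$$
Note that $\mu_q(\top)>0$ by~\eqref{eq:switch}.

In Section~\ref{sc:finite}, we replace $\Phi$ by a rule with finitely many values. In Section~\ref{sc:sub}, we make this rule subcritical. In Section~\ref{sc:finish}, we derive~\eqref{eq:goal} from a lemma on repairing labellings, which is proved in Section~\ref{sc:repair}.

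\subsection{Reduction to finitely many responses}\label{sc:finite}

Let $\cP\subset\cR$ be a finite set that contains $\top$ and $\bot$ and is closed under maxima. For $R\in\cR$, let $\lfloor R\rfloor$ be the greatest element of $\cP$ that is at most $R$. This rounding preserves the order and fixes the elements of $\cP$.

Let $D\in\mathbb N$ and $s\in[0,1]$. Declare every vertex {\it muted} independently with probability $s$. This auxiliary randomness does not affect the dynamics. The {\it mark} $z$ of a vertex records its initial opinion $x$, which equals $1$ with probability $p$, and whether it is muted. Define
$$
\varphi(z;R_1,\ldots,R_k)=
\begin{cases}
\bot,&\text{if the vertex is muted or }k\geq D,\\
\lfloor\Phi(x;R_1,\ldots,R_k)\rfloor,&\text{otherwise.}
\end{cases}
$$
Then $\varphi\leq\Phi$, and $\varphi$ is symmetric and increasing in $R_1,\ldots,R_k$. For a countably supported distribution $\lambda$ on $\cR$, let $F_s(\lambda)$ be the distribution of $\varphi(z;R_1,\ldots,R_k)$, where the mark $z$, the number $k\sim\pi^*$ and the responses $R_j\sim\lambda$ are independent. The map $F_s$ preserves $\succeq$.

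Let $\nu_s^{(0)}$ be the point mass at $\top$, and let $\nu_s^{(j+1)}=F_s(\nu_s^{(j)})$. These distributions on $\cP$ decrease with respect to $\succeq$, so they converge to a distribution $\nu_s$. By continuity, $F_s(\nu_s)=\nu_s$.

\begin{lemma}\label{lm:finite}
There exist $\cP$, $D$ and $s_0\in(0,1)$ such that $\nu_s^{(j)}\succeq\nu_s\succeq\mu_q$ for all $j$ and all $s\in[0,s_0]$.
\end{lemma}

\begin{proof}
Generate $\TT^*$ down to depth $2$, and give the vertices at depth $2$ independent responses with distribution $\mu_q$. Give each vertex at depth $0$ or $1$ an independent uniform label in $[0,1]$. For $r\in\{q,p\}$, let $R^r$ be the response of the root computed by $\Phi$, where a vertex at depth $0$ or $1$ has opinion $1$ exactly when its label is at most $r$. Then $R^q\sim\mu_q$ and $R^q\leq R^p$.

With some probability $h>0$, the tree is a switch and all labels in its top lie in $(q,p]$. On this event, $R^q=\bot$ and $R^p=\top$ by~\eqref{eq:switch}. Every up-set $U$ other than $\varnothing$ and $\cR$ contains $\top$ and does not contain $\bot$. Hence, for all such $U$,
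\begin{equation}\label{eq:margin}
\PP(R^p\in U)\geq\mu_q(U)+h.
\end{equation}

Let $\tilde R$ be computed like $R^p$, but with $\varphi$ in place of $\Phi$ at depths $1$ and $0$. Its distribution is $F_s^2(\mu_q)$. We have $\tilde R=R^p$ unless some vertex at depth $0$ or $1$ is muted, has at least $D$ children, or receives a value outside $\cP$ in the computation of $R^p$. There are almost surely finitely many such vertices, and their values lie in a fixed countable set because $\mu_q$ is countably supported. The closure of a finite set under maxima is finite. So we can choose $\cP$, $D$ and $s_0$ such that $\PP(\tilde R\neq R^p)\leq h$ for all $s\leq s_0$.

By~\eqref{eq:margin}, $F_s^2(\mu_q)\succeq\mu_q$. Therefore $\nu_s^{(2j)}\succeq F_s^{2j}(\mu_q)\succeq\mu_q$ for all $j$, and the lemma follows.
\end{proof}

\subsection{Subcriticality}\label{sc:sub}

Fix $\cP$, $D$ and $s_0$ from Lemma~\ref{lm:finite}. Define a random map $g:\cP\to\cP$ by
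$$
g(a)=\varphi(z;a,a_2,\ldots,a_k).
$$
Here $k$ is chosen with probability $k\pi^*(k)/m$, and the mark $z$ and the values $a_2,\ldots,a_k\sim\nu_s$ are independent. For independent copies $g_1,g_2,\ldots$ of $g$, put
$$
r_\ell(s)=\PP\bigl(g_1\circ\cdots\circ g_\ell(\top)\neq g_1\circ\cdots\circ g_\ell(\bot)\bigr).
$$

\begin{claim}\label{cl:sub}
For almost every $s\in(0,s_0)$, we have $\sum_{\ell\geq1}m^\ell r_\ell(s)<\infty$.
\end{claim}

\begin{proof}
In the marked tree $\TT^*$, give the vertices at depth $j$ the value $\top$, and compute the values of the vertices above them by $\varphi$. The value of the root has distribution $\nu_s^{(j)}$. Let $H$ be the number of elements of $\cP$ that are smaller than this value. Then $0\leq H\leq|\cP|$, and muting a vertex never increases $H$.

Call a vertex $u$ at depth $\ell<j$ {\it decisive} if overwriting its value by $\top$ and by $\bot$ gives different values at the root. Let $b_{\ell,j}(s)$ be the expected number of decisive vertices at depth $\ell$. Being decisive does not depend on $T_u$ and its marks. Independently of it, the probability that $u$ would have value $\top$ if it were not muted is at least $\nu_s^{(j-\ell)}(\top)\geq\mu_q(\top)$. If both events hold, then muting $u$ decreases $H$ by at least $1$.

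Apply the Margulis--Russo formula in $s$ to the expectation of $H$, conditionally on the tree and the opinions. Averaging and integrating gives
$$
\mu_q(\top)\int_0^{s_0}\sum_{\ell=1}^{j-1}b_{\ell,j}(s)\,ds\leq|\cP|.
$$
Summing over the paths from the root to depth $\ell$, we see that $b_{\ell,j}(s)/m^\ell$ is the probability in the definition of $r_\ell(s)$, except that each $g_t$ uses $\nu_s^{(j-t)}$ in place of $\nu_s$. Hence $b_{\ell,j}(s)\to m^\ell r_\ell(s)$ as $j\to\infty$. By Fatou's lemma, $\sum_\ell m^\ell r_\ell(s)$ is integrable on $(0,s_0)$.
\end{proof}

From now on, we fix such an $s$ and write $\nu=\nu_s$.

\subsection{Construction of a certificate}\label{sc:finish}

Suppose that the degrees and the marks $z_v$ of $n$ vertices are given. A {\it labelling} assigns to every half-edge $e$ an {\it incoming value} $I(e)\in\cP$ and an {\it outgoing value} $O(e)\in\cP$. It is {\it consistent} with a matching of the half-edges if $I(e)=O(\bar e)$ for all $e$. The {\it profile} of $v$ consists of $z_v$ and the multiset of pairs $(I(e),O(e))$, $e\in E_v$.

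Let $\Pi$ be the distribution of the following random profile. Take a degree with distribution $\pi$, an independent mark $z_v$ and independent incoming values with distribution $\nu$, and put
\begin{equation}\label{eq:exact}
O(e)=\varphi\bigl(z_v;(I(f))_{f\in E_v\setminus\{e\}}\bigr)\qquad\text{for all }e\in E_v.
\end{equation}
A labelling is {\it $\eta$-typical} if the numbers $n_P$ of vertices with profile $P$ satisfy
$$
\sum_P(1+\deg P)\left|\frac{n_P}{n}-\Pi(P)\right|\leq\eta.
$$
Given a matching, a {\it $\delta$-repair} of a labelling is a map $O'$ from half-edges to $\cP$ that differs from $O$ on at most $2\delta n$ half-edges and satisfies
\begin{equation}\label{eq:repair}
O'(e)\leq\varphi\bigl(z_v;(O'(\bar f))_{f\in E_v\setminus\{e\}}\bigr)\qquad\text{for all $v$ and all }e\in E_v.
\end{equation}

\begin{lemma}\label{lm:repair}
For every sufficiently small $\delta>0$, there exist $\eta\in(0,\delta)$ and $c>0$ such that the following holds for all large $n$, all degree sequences and all marks. With probability at least $1-e^{-cn}$, every $\eta$-typical labelling that is consistent with the configuration model has a $\delta$-repair.
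\end{lemma}

We postpone the proof to Section~\ref{sc:repair} and first complete the proof of~\eqref{eq:goal}. Take a small $\delta<\varepsilon/6$ and the corresponding $\eta$. On the marked graph $G_n$, define
$$
O^{(0)}(e)=\top,\qquad O^{(j+1)}(e)=\varphi\bigl(z_v;(O^{(j)}(\bar f))_{f\in E_v\setminus\{e\}}\bigr)\quad\text{for }e\in E_v.
$$
For each $j$, the labelling $O(e)=O^{(j)}(e)$, $I(e)=O^{(j)}(\bar e)$ is consistent, and the profile of a vertex is determined by a marked neighbourhood of bounded radius.

Consider the same labelling on $\TT$. The incoming values at the root are independent with distribution $\nu_s^{(j)}$. Each $O^{(j)}(e)$ decreases with $j$, so it is eventually constant. Hence the distribution of the profile of the root tends to $\Pi$ as $j\to\infty$. By F1, for a sufficiently large fixed $j$, whp our labelling of $G_n$ is $\eta$-typical. Here convergence with the weights $1+\deg P$ follows from convergence for each $P$ and of the average degree, by Scheff\'e's lemma.

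By Lemma~\ref{lm:repair} and F4, whp this labelling has a $\delta$-repair $O'$. Since $\varphi\leq\Phi$, the map $O'$ is a certificate. For all but at most $2\delta n$ vertices $v$, we have $O'(\bar f)=I(f)$ for all $f\in E_v$. For these vertices, Claim~\ref{cl:cert} gives
\begin{equation}\label{eq:lower}
\xi(v)\geq\Psi\bigl(\xi_0(v);(I(f))_{f\in E_v}\bigr).
\end{equation}

Let $A$ be the up-set of trajectories that equal $1$ at all times $t\geq t_0$ of parity $i$. Choose $t_0$ so large that $\PP_q(\xi(o)\in A)\geq\theta_i(q)-\varepsilon/2$ in $\TT$. The right-hand side of~\eqref{eq:lower} is a function of the profile of $v$. Since $p>q$ and $\nu\succeq\mu_q$, it belongs to $A$ with $\Pi$-probability at least $\PP_q(\xi(o)\in A)$. So whp the number of vertices with $\xi(v)\in A$ is at least
$$
(\theta_i(q)-\varepsilon/2-\eta-2\delta)n\geq(\theta_i(q)-\varepsilon)n.
$$
This proves~\eqref{eq:goal}.

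\subsection{Proof of Lemma~\ref{lm:repair}}\label{sc:repair}

Fix the degrees and the marks. Below, $C$ and $\kappa$ denote positive constants that may depend on $d,p,\cP,D,s$, but not on $\delta,\eta,n$. The value of $C$ may change from line to line. We prove two claims, both for all sufficiently large $n$.

\begin{claim}\label{cl:first}
The expected number of $\eta$-typical labellings consistent with the configuration model is at most $e^{\gamma(\eta)n}$, where $\gamma(\eta)\to0$ as $\eta\to0$.
\end{claim}

\begin{claim}\label{cl:planted}
For every sufficiently small $\delta>0$, there exists $c(\delta)>0$ with the following property. Fix an $\eta$-typical labelling with $\eta\leq\delta^2$, and choose a matching uniformly among those consistent with it, if there are any. Then the labelling has a $\delta$-repair with probability at least $1-e^{-c(\delta)n}$.
\end{claim}

By these claims, the expected number of consistent $\eta$-typical labellings without a $\delta$-repair is at most $e^{(\gamma(\eta)-c(\delta))n}$. Lemma~\ref{lm:repair} follows by choosing $\eta\leq\delta^2$ with $\gamma(\eta)\leq c(\delta)/2$.

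Both proofs use the following observation. Under $\Pi$, the expected number of half-edges with $(I,O)=(a,b)$ is $d\,\nu(a)F_s(\nu)(b)=d\,\nu(a)\nu(b)$. So the numbers $N_{ab}$ of such half-edges in an $\eta$-typical labelling satisfy
\begin{equation}\label{eq:pairs}
\sum_{a,b\in\cP}|N_{ab}-dn\,\nu(a)\nu(b)|\leq\eta n.
\end{equation}
Call a vertex {\it defective} if its profile has $\Pi$-probability zero. Defective vertices carry at most $\eta n$ half-edges. Every other vertex satisfies~\eqref{eq:exact}, and all its incoming and outgoing values lie in the support of $\nu$.

\begin{proof}[Proof of Claim~\ref{cl:first}]
Let $N$ be the number of half-edges, and let $\Ent(\nu)=-\sum_a\nu(a)\ln\nu(a)$. We write $o_\eta(1)$ for a quantity that tends to $0$ as $n\to\infty$ and then $\eta\to0$.

By~\eqref{eq:pairs} and Stirling's formula, there are at most $\exp((d\Ent(\nu)+o_\eta(1))n)$ choices of $I$. Given $I$, equation~\eqref{eq:exact} determines $O$ on all but at most $\eta n$ half-edges. This leaves $\exp(o_\eta(1)n)$ choices of $O$.

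A consistent matching joins half-edges with pair $(a,b)$ to half-edges with pair $(b,a)$. For even $k\geq2$, we have $\sqrt{(k-1)!}\leq(k-1)!!\leq\sqrt{k!}$. So there are at most $\prod_{a,b}\sqrt{N_{ab}!}$ consistent matchings, and a given labelling is consistent with probability at most
$$
\left(N\cdot\frac{\prod_{a,b}N_{ab}!}{N!}\right)^{1/2}=\exp\left(\left(-\frac d2\Ent(\nu\otimes\nu)+o_\eta(1)\right)n\right).
$$
Since $\Ent(\nu\otimes\nu)=2\Ent(\nu)$, the main terms cancel.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:planted}]
We reveal the matching one edge at a time. Given the edges revealed so far, the partner of an unrevealed half-edge with $(I,O)=(c,a)$ is uniform among the other unrevealed half-edges with $(I,O)=(a,c)$.

\paragraph{The exploration.}
Call a non-defective vertex {\it inert} if its degree exceeds $D$, and {\it ordinary} otherwise. All outgoing values of an inert vertex equal $\bot$. We start with $O'=O$. To {\it kill} a vertex means to set $O'(e)=\bot$ on all its half-edges. A half-edge $e$ is {\it pending} if it is unrevealed and $O'(e)\neq O(e)$.

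First, kill all defective vertices. Then, as long as some killed vertex has a pending half-edge, choose one such half-edge, called the {\it seed}, and perform a {\it round}. A round starts with a new empty set of vertices, called its {\it cluster}, and consists of {\it steps}. Each step reveals the partner of a pending half-edge $e$. In the first step, $e$ is the seed, and in later steps it belongs to a vertex of the current cluster. Let $w$ be the vertex of $\bar e$.
\begin{enumerate}
\item If $w$ is inert, do nothing.
\item If $w$ is ordinary and has never been in a cluster, add it to the current cluster. Recompute $O'$ on $E_w\setminus\{\bar e\}$ by~\eqref{eq:exact}, with $I(\bar e)$ replaced by $O'(e)$.
\item Otherwise, the step is a {\it collision}. Kill all vertices of the current cluster, and all vertices of the cluster containing $w$ if there is one.
\end{enumerate}
The round ends at a collision, or when its cluster has no pending half-edges after a step. Between rounds, all pending half-edges lie at killed vertices. So none remain when the exploration ends.

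Let us check that the final $O'$ satisfies~\eqref{eq:repair}. This is trivial at killed and inert vertices. Let $v$ be any other vertex, and let $f\in E_v$. If $f$ is unrevealed, then $\bar f$ is unrevealed and not pending, so $O'(\bar f)=I(f)$. If $f$ is revealed, then $v$ lies in a cluster that was never involved in a collision. There are two possibilities.
\begin{itemize}
\item The vertex $v$ joined its cluster through $f$. Then $\bar f$ is the seed or lies in the same cluster, so $O'(\bar f)$ has not changed since the values at $v$ were recomputed.
\item The half-edge $f$ was processed in a step of the first or second kind. Such a step does not change $O'(\bar f)$, and the vertex of $\bar f$ was never killed. So $O'(\bar f)=I(f)$.
\end{itemize}
Hence~\eqref{eq:repair} holds at $v$ with equality.

Every half-edge with $O'\neq O$ has been revealed. It therefore suffices to show that, with the required probability, there are fewer than $\lfloor\delta n\rfloor$ steps. For the analysis, we interrupt the exploration after $\lfloor\delta n\rfloor$ steps.

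\paragraph{The length of a round.}
The {\it type} of a pending half-edge $e$ is $(a,b,c)=(O(e),O'(e),I(e))$. By monotonicity, $b<a$. Call the type {\it regular} if $\nu(a)\nu(c)>0$. A half-edge of irregular type lies at a defective vertex, and so does its partner. Hence at most $\eta n$ steps process irregular types, and each of them is an entire round.

Consider a step that processes a regular type $(a,b,c)$. At most $2\delta n$ half-edges are revealed, and at most $(\eta+D\delta)n$ lie at defective vertices or in clusters. By~\eqref{eq:pairs}, the conditional probability of a collision is at most $C\delta$. For the same reason, the probability of reaching a new ordinary vertex with a given profile exceeds by at most $C\delta$ its probability in the following {\it ideal step}. The vertex has one half-edge with incoming value $a$. It has a random mark $z$ and $k\sim\pi^*$ further half-edges with independent incoming values $a_1,\ldots,a_k\sim\nu$, all conditioned on $\varphi(z;a_1,\ldots,a_k)=c$.

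For regular types $\tau,\tau'$, let $M(\tau,\tau')$ be the expected number of pending half-edges of type $\tau'$ created by an ideal step of type $\tau$. Let $u_{ab}$ be the row vector that gives weight $\nu(c)$ to the type $(a,b,c)$, for each $c$. Averaging over $c\sim\nu$ removes the conditioning in the ideal step. Moreover, the old and new outgoing values of a further half-edge do not depend on its own incoming value. Summing over the $k$ further half-edges, we obtain
$$
u_{ab}M=m\sum_{b'<a'}\PP\bigl(g(a)=a',\,g(b)=b'\bigr)\,u_{a'b'},
$$
where $g$ is the random map from Section~\ref{sc:sub}. By iteration and monotonicity, the entries of $u_{ab}M^\ell$ sum to at most $m^\ell r_\ell(s)$. By Claim~\ref{cl:sub}, the vector $W=\sum_{\ell\geq0}M^\ell\mathbf1$ is therefore finite on every regular type. It satisfies $W\geq\mathbf1$ and $MW=W-\mathbf1$.

Consider a round whose seed has a regular type. Let $S_0$ be the value of $W$ at this type. In each step, subtract the $W$-value of the processed half-edge and, in a step of the second kind, add the $W$-values of the newly pending half-edges. This defines a non-negative sequence $S_0,S_1,\ldots$, up to the end of the round. Its increments are bounded by a constant, and their conditional means are at most $-1+C\delta\leq-1/2$. So, for a small constant $\kappa$, the sequence $\exp(4\kappa S_t+\kappa t)$, stopped at the end of the round, is a supermartingale.

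Let $Y_j$ be the number of steps in the $j$-th round, with $Y_j=0$ if there is no such round. We have shown that $\EE\,e^{\kappa Y_j}\leq C$, conditionally on all earlier rounds. Hence $\EE\exp(\kappa\sum_{j\in J}Y_j)\leq C^{|J|}$ for every fixed $J\subset\{1,\ldots,n\}$. By Markov's inequality and the union bound, for every sufficiently small $\alpha>0$,
\begin{equation}\label{eq:rounds}
\PP\Bigl(\exists J:\ |J|\leq\alpha n,\ \sum_{j\in J}Y_j>\alpha^{0.9}n\Bigr)\leq\left(\frac{eC}{\alpha}\right)^{\alpha n}e^{-\kappa\alpha^{0.9}n}\leq e^{-\alpha n}.
\end{equation}

\paragraph{The total number of steps.}
The number of collisions in steps of regular type is stochastically dominated by $\mathrm{Bin}(\lfloor\delta n\rfloor,C\delta)$. By the Chernoff bound and~\eqref{eq:rounds}, with probability at least $1-e^{-c(\delta)n}$ there are at most $2C\delta^2n+\eta n\leq\frac12\delta^{1.9}n$ collisions, and the event in~\eqref{eq:rounds} fails for both $\alpha=\delta^{1.9}$ and $\alpha=\delta^{1.7}$. Assume that this is so.

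Each collision kills at most two clusters, and the $j$-th cluster has at most $Y_j$ vertices. So the killed clusters contain at most $\delta^{1.71}n$ vertices in total. Different rounds have different seeds, and each seed lies at a defective vertex or in a killed cluster. Thus there are at most $\eta n+D\delta^{1.71}n\leq\delta^{1.7}n$ rounds. They contain at most $\delta^{1.53}n<\lfloor\delta n\rfloor$ steps, so the exploration ends before it is interrupted.
\end{proof}

\section{The consensus threshold: proof of Theorem~\ref{th:2}}\label{sc:thr}

Let $p>p_c(d)$, so that $\theta_0(p)=1$. By F1, for every $\eta\in(0,c_0)$ there is an even time at which whp at most $\eta n$ vertices hold $-1$. The first part of Theorem~\ref{th:2} now follows from Claim~\ref{cl:small}.

Let $p<p_c(d)$. Then $\beta:=1-\theta_0(p+)>0$. By Theorem~\ref{th:1}, there exists $t_0$ such that whp at least $\beta n/2$ vertices hold $-1$ at every even time $t\geq t_0$. In one step, the number of opinions $-1$ grows by a factor of at most $d+1$. So whp it is at least $\frac12\beta(d+1)^{-t_0-1}n$ at every time. If $d\geq5$, then whp it even exceeds $c_0n$ at every time, since otherwise opinion $-1$ would disappear by Claim~\ref{cl:small}. This completes the proof of Theorem~\ref{th:2}.

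\begin{proof}[Proof of Corollary~\ref{cor}]
By symmetry, $\theta_0(1-p)=1-\theta_0(p)$. Suppose that $\theta_0$ is continuous at $1/2$ and that $p_n\to1/2$. For a small fixed $\delta>0$ and large $n$, the process with density $p_n$ can be coupled to lie between the processes with densities $1/2-\delta$ and $1/2+\delta$. By Theorem~\ref{th:1}, whp
$$
\theta_0(1/2-2\delta)-\delta\leq\Theta_0(G_n)\leq\theta_0(1/2+2\delta)+\delta.
$$
Both bounds tend to $1/2$ as $\delta\to0$.

If $\theta_0$ is discontinuous at $1/2$, then its right limit there equals $1/2+2\beta$ for some $\beta>0$. By Theorem~\ref{th:1}, whp $\Theta_0(G_n)\geq1/2+\beta$ for every fixed $p\in(1/2,1)$. The same then holds for a sequence $p_n$ that decreases to $1/2$ sufficiently slowly.
\end{proof}

\section{Discussions}\label{sc:dis}

Our argument does not locate the discontinuities of $\theta_0$ and $\theta_1$, and it does not determine the final state at these densities. Are there only finitely many of them? We mention three further directions.

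\paragraph{The unbiased case.} By Corollary~\ref{cor}, the conjecture of~\cite{BCOTT} for $G(n,d/n)$ would follow from the continuity of $\theta_0$ at $1/2$. By Theorem~\ref{th:2}, the inequality $p_c(d)>1/2$ would show that both opinions survive on $G_{n,d}$ from an unbiased start. More generally, every lower bound on $p_c(d)$ now transfers to $G_{n,d}$, including those evaluated numerically in~\cite{KM} for small odd $d$. Is $p_c(d)>1/2$ for every odd $d$?

\paragraph{Speed of stabilisation.} The time $t_0$ in Theorem~\ref{th:1} is not effective. At a point of continuity, is the proportion of vertices that are not $t$-stationary exponentially small in $t$? Claim~\ref{cl:sub} leads to exponential tails for the rounded recursion, but with constants that depend on $\cP$.

\paragraph{Asynchronous updates.} If vertices are updated at the rings of independent Poisson clocks, then responses and switches can be defined in a similar way. However, a response now depends on the ring times, and Lemma~\ref{lm:count} fails. Does Theorem~\ref{th:2} hold for zero-temperature Glauber dynamics on random regular graphs of odd degree?

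\end{document}
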